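\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\ione}{\mathfrak{i}_1}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Descent of quasi-Pfister divisors]{Descent of quasi-Pfister divisors for totally singular quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an anisotropic totally singular quadratic form over a field $F$ of characteristic $2$, and let $2^s$ be the least power of $2$ which bounds its first isotropy index. Scully showed that the anisotropic kernel $\phi_1$ of $\phi$ over its own function field is divisible by an $s$-fold quasi-Pfister form. We determine how much of such a divisor can be defined over $F$. If $\dim\phi_1=2^sm$, then at most $\ell(m)$ of the $s$ slots fail to descend, where $\ell(m)$ is read off from the binary expansion of $m$. This bound is attained for all $s$ and $m$. In particular, Scully's theorem is always explained by a quasi-Pfister multiple over $F$ if $m$ has the form $2^a$, $2^a+1$ or $2^a+2$, and (when $s\geq1$) for no other value of $m$.
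\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $2$, and let $\phi$ be an anisotropic \emph{totally singular} (that is, diagonal) quadratic form of dimension $\geq2$ over $F$. We write $F(\phi)$ for the function field of the quadric $\phi=0$ and $\phi_1$ for the anisotropic kernel of $\phi_{F(\phi)}$. The \emph{first isotropy index} of $\phi$ is $\ione(\phi)=\dim\phi-\dim\phi_1$. An \emph{$s$-fold quasi-Pfister form} is a product $\form{1,a_1}\otimes\dots\otimes\form{1,a_s}$, and the $a_j$ are its \emph{slots}. A \emph{neighbour} of an anisotropic form $\psi$ is a form similar to a subform of $\psi$ of codimension $<\ione(\psi)$.

Hoffmann's conjecture on the values of the first isotropy index was proved in characteristic $\neq2$ by Karpenko \cite{Ka}. Scully deduced its totally singular case from the following structure theorem.

\begin{theorem}[{Scully, \cite[Thm.~1.5]{S1}}]\label{scully}
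Let $s\geq0$ be minimal with $2^s\geq\ione(\phi)$. Then some $s$-fold quasi-Pfister form over $F(\phi)$ divides $\phi_1$.
\end{theorem}

The standard forms with large first isotropy index are the neighbours of multiples of a quasi-Pfister form, and for these the divisibility is already visible over $F$. Theorem \ref{scully} says nothing about the form $\phi$ over $F$ itself, and so it raises the following question.

\begin{question}\label{question}
How many slots of the divisor in Theorem \ref{scully} can be chosen in $F$?
\end{question}

Scully obtained a decomposition over $F$ when $\phi$ has a subform of codimension $\ione(\phi)$ satisfying an additional condition \cite[Prop.~4.3]{S1}, and conjectured that the whole divisor descends when $\dim\phi=2^{s+2}$ and $\ione(\phi)=2^s$ \cite[Conj.~4.5]{S1}. He also showed, by adapting an example of Vishik, that one slot can be lost in dimension $16$ \cite[Lem.~4.4]{S1}. Vishik's example, and positive results in smaller dimensions in characteristic $\neq2$, can be found in \cite{T2}. Theorem \ref{scully} was later extended to pairs of forms \cite[Thm.~6.6]{S2}, and optimal numerical consequences were obtained in \cite{S3}. These extensions concern anisotropic kernels and isotropy indices over the function field, and do not answer Question \ref{question}.

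Our answer involves the following function. For $m\geq1$, let $\ell(m)$ be the number of integers $r$ with $3\leq r<m$ which occur as the remainder of $m$ modulo some power of $2$. Thus $\ell(m)=0$ if and only if $m$ has the form $2^a$, $2^a+1$ or $2^a+2$. We have $\ell(7)=\ell(12)=1$ and $\ell(15)=2$, and for $j\geq1$ the least $m$ with $\ell(m)\geq j$ is $2^{j+2}-1$.

\begin{theorem}\label{main}
Let $\phi$ and $s$ be as above. Write $\dim\phi_1=2^sm$, and put
\[ s_0=\max\{0,\;s-\ell(m)\}. \]
Then there is an $s_0$-fold quasi-Pfister form $\pi$ over $F$ such that:
\begin{enumerate}
\item $\pi_{F(\phi)}$ divides $\phi_1$.
\item $\phi$ is a neighbour of an anisotropic form over $F$ which is divisible by $\pi$.
\end{enumerate}
\end{theorem}

Since the similarity factors of $\phi_1$ form a field, $\pi_{F(\phi)}$ can be completed to an $s$-fold divisor as in Theorem \ref{scully}. If $m\leq2$, then $s_0=s$ and no slot is lost. In every other case, the bound is exact:

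\begin{theorem}\label{optimal}
Let $s\geq0$, $m\geq3$ and $i$ be integers with $2^{s-1}<i\leq2^s$. Over some purely transcendental extension of $F$, there is an anisotropic totally singular form $\phi$ with $\ione(\phi)=i$ and $\dim\phi_1=2^sm$ for which no $(s_0+1)$-fold quasi-Pfister form over that field satisfies either conclusion of Theorem \ref{main}.
\end{theorem}

In particular, the number of lost slots is unbounded. Here are three consequences.

\begin{corollary}\label{cor}
Keep the notation of Theorem \ref{main}.
\begin{enumerate}
\item Fix $\dim\phi$ and $\ione(\phi)\geq2$. All forms with these invariants, over all fields of characteristic $2$, are neighbours of multiples of $s$-fold quasi-Pfister forms if and only if $m$ has the form $2^a$, $2^a+1$ or $2^a+2$.
\item If $\ione(\phi)\geq2$ and $\dim\phi<4\,\ione(\phi)^2$, then $\phi$ is a neighbour of a multiple of a binary form. For every $s\geq1$, this conclusion fails for some form with $\ione(\phi)=2^s$ and $\dim\phi=4^{s+1}$.
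\item If $\ione(\phi)=2^s$ and $m$ is odd, then $\phi$ itself is divisible by an $s_0$-fold quasi-Pfister form.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate from the two theorems. In (2), put $i=\ione(\phi)$. If $s_0=0$, then $m\geq2^{s+2}-1$, and so $\dim\phi\geq4^{s+1}-2^s+i\geq4i^2$. For the examples, take $m=2^{s+2}-1$ in Theorem \ref{optimal}. In (3), let $\phi$ be a neighbour of a multiple $\psi$ of $\pi$. Then $\dim\psi_1=2^sm$ (see \S\ref{basic}), so $\ione(\psi)\leq2^s$ by Theorem \ref{scully}. Hence $\dim\psi=\dim\phi$.
\end{proof}

The case $m=3$ of (3) is the statement of \cite[Conj.~4.5]{S1}. Scully also proved a version of Theorem \ref{scully} for forms of odd prime degree. We do not treat those forms here.

To prove Theorem \ref{main}, we differentiate the similarity factors of $\phi_1$ with respect to the generic point. The derivatives define a space of linear operators, and we show that its dimension $d$ bounds the number of lost slots by $d-1$. These operators can be triangularised simultaneously. This writes the value space of $\phi_1$ as a product of $d$ subspaces which is extremal for the linear version of Kneser's addition theorem, and that forces $d\leq\ell(m)+1$.

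In \S\ref{sec2}, we restate the problem in terms of subspaces of fields. Sections \ref{sec3} and \ref{sec4} contain the results on operators and on extremal products. Theorem \ref{main} is proved in \S\ref{sec5}, and Theorem \ref{optimal} in \S\ref{sec6}.

\medskip
\noindent{\bf Notation and Terminology.} All fields have characteristic $2$, and all forms are totally singular. An extension $E/k$ has \emph{exponent one} if it is finite and $E^2\subseteq k$. For $k$-subspaces $A,B$ of $E$, we write $AB$ for the span of all products. If $A\neq0$, its \emph{stabiliser} is the field $\St(A)=\{e\in E\mid eA\subseteq A\}$, which we call \emph{trivial} if it equals $k$. We often use that $e^{-1}\in ke$ for $e\neq0$, and that every subspace $k+ke$ is a field.

\section{Totally singular forms and their generic values}\label{sec2}

\subsection{Basic notions}\label{basic}
For the following facts, see \cite{Ho} or \cite[\S2]{S1}. Sending $\phi$ to its set of values $D(\phi)$ identifies anisotropic forms over $F$, up to isomorphism, with nonzero finite-dimensional $F^2$-subspaces of $F$. Subforms correspond to subspaces, and quasi-Pfister forms to subfields. An anisotropic quasi-Pfister form $\pi$ divides $\phi$ if and only if $D(\pi)\subseteq\St(D(\phi))$. For an extension $F'/F$, the space $D(\phi_{F'})$ is the $F'^2$-span of $D(\phi)$, and $\phi_{F'}$ is anisotropic if $F'/F$ is separable.

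The invariant to be estimated is the field
\[ C(\phi)=F\cap\St\big(D(\phi_1)\big). \]
It does not change when $\phi$ is scaled. If $\phi$ is a neighbour of $\psi$, then $F(\psi)$ is $F$-isomorphic to a purely transcendental extension of $F(\phi)$, over which $\phi_1$ becomes similar to $\psi_1$ (Totaro \cite{T1}; see \cite[\S3]{S1}). In this situation, therefore, $\dim\phi_1=\dim\psi_1$ and $C(\phi)=C(\psi)$.

\subsection{The generic value}\label{generic}
Let $N/k$ be a nontrivial extension of exponent one, generated by a subspace $V$ which contains $1$. The field $k$ is imperfect, hence infinite. Choose a basis $v_1,\dots,v_n$ of $V$ and variables $x_1,\dots,x_n$. Let $K$ be a separable closure of $k(x_1,\dots,x_n)$, and put
\begin{gather*}
E=N\otimes_kK,\qquad W=V\otimes_kK,\qquad \xi=\textstyle\sum x_jv_j,\\
T=W+\xi W,\qquad U=W\cap\xi W,\qquad G=\St(T),\qquad C=N\cap G.
\end{gather*}
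Then $E$ is a field of exponent one over $K$, and $1,\xi\in U$. The spaces $T$, $U$, $G$ are defined over $k(x_1,\dots,x_n)$. They and $C$ are given by linear conditions, so their formation commutes with separable extension of $k$.

Given an anisotropic form $\phi$ of dimension $\geq2$ with $1\in D(\phi)$, we take $k=F^2$ and $V=D(\phi)$. Then $N$ is the \emph{norm field} of $\phi$. With $x_j=X_j^2$, we have $\xi=\phi(X)$. The field $F'=F(X)(\sqrt\xi)$ is the function field of the affine quadric of $\phi\perp\form1\simeq\phi\perp\form0$, so it is purely transcendental over $F(\phi)$. The space $D(\phi_{F'})$ is the $k(x)$-span of $V+\xi V$. Hence
\begin{equation}\label{dict}
\dim_KT=2\dim\phi_1,\qquad\dim_KU=2\,\ione(\phi),\qquad C=C(\phi),
\end{equation}
where the last equality uses $F\cap N(x)=N$. We shall need two further remarks.

\begin{itemize}
\item[(a)] Let $\pi$ be an anisotropic quasi-Pfister form with $D(\pi)\subseteq C$ and $D(\pi)\neq N$. Then $\xi\notin D(\pi)K$, so $\pi$ stays anisotropic over $F(\phi)$, and it divides $\phi_1$ there.
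\item[(b)] Let $\xi,\xi'$ be independent generic values of $\phi$. The $k(x,x')$-span of $\xi V+\xi'V$ has dimension $2\dim\phi_1$, and its stabiliser meets $F$ in $C(\phi)$. This is \eqref{dict} for the form $\xi'^{-1}\phi$ over $F(X')$.
\end{itemize}

\begin{lemma}\label{neighbour}
The form $\phi$ is a neighbour of the anisotropic form $\psi$ with $D(\psi)=CV$.
\end{lemma}

\begin{proof}
Put $V'=CV$ and $n_1=\dim\phi_1$, and regard $V$, $V'$, $N$ as affine spaces over $k$. By (b), for $(x,y)$ in a dense open subset of $V\times V$, the space $xV'+yV'=xV+yV$ has dimension $2n_1$. After shrinking this subset, the spaces $U'_{x,y}=\{u\mid ux,uy\in V'\}$ form a vector bundle of rank $2\dim V'-2n_1$. The elements $u$ with $ux,uy\in V$ form a subbundle of rank $2\dim V-2n_1$.

Consider the morphism $(x,y,u)\mapsto(ux,uy)$ from the first bundle to $V'\times V'$. At a point with $u=1$, the image of its differential contains $(V\times V)+U'_{x,y}\cdot(x,y)$, which has dimension $2\dim V'$. The morphism is therefore dominant, and $\dim(x'V'+y'V')\leq2n_1$ for generic $x',y'\in V'$. By (b), $\dim\psi_1\leq n_1<\dim\phi$, which is the assertion.
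\end{proof}

\subsection{Derivatives}\label{derivatives}
For $y=\sum y_jv_j\in V$, the substitution $x_j\mapsto x_j+\lambda y_j$ extends uniquely to a homomorphism of $N$-algebras $E\to E[[\lambda]]$ of the form
\[ e\longmapsto e+\lambda\,\partial_ye+\lambda^2\Delta_ye+\cdots. \]
The operators $\partial_y$, $\Delta_y$ ($y\in V$) commute with each other and preserve $K$ and $W$. The derivation $\partial_y$ is linear in $y$, and we have $\partial_y\xi=y$, $\Delta_y\xi=0$ and
\[ \Delta_y(ee')=e\Delta_ye'+e'\Delta_ye+\partial_ye\,\partial_ye',\qquad\Delta_{x+y}=\Delta_x+\Delta_y+\partial_x\partial_y. \]
For $t=a+\xi b\in T$ with $a,b\in W$, put $\nabla t=b$. This is well defined modulo $U$. For every choice of $b$, the rules above give
\begin{equation}\label{nabla}
\partial_yt\equiv y\,\nabla t,\qquad\Delta_yt\equiv y\,\partial_y\nabla t\pmod T.
\end{equation}
We introduce the fields
\[ H_y=\{g\in G\mid y\,\partial_yg\in T\},\qquad H=\bigcap_{y\in V}H_y. \]

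\begin{lemma}\label{UH}
We have $U\subseteq H$. If $\dim_KU\geq\dim_kV-1$, then $[N:k]\leq\dim_kV+1$.
\end{lemma}

\begin{proof}
Every $u\in U$ is a possible value of $\nabla0$. By \eqref{nabla}, we have $yu\in T$ and $y\partial_yu\in T$ for all $y\in V$. As $\xi T=T$, it follows that $u\in H$. Under the second hypothesis, $\dim_KT\leq\dim_KU+2\leq2[G:K]$. Thus $T$ contains $1$ and has dimension $\leq2$ over $G$, so it is a field. Hence $T=E$, and $[N:k]=2\dim_k V-\dim_KU\leq\dim_k V+1$.
\end{proof}

By \eqref{dict}, the inclusion $U\subseteq G$ recovers Theorem \ref{scully}.

\section{A triangularisation theorem and related results}\label{sec3}

In this section, $k$ is any separably closed field, $E/k$ has exponent one, and $T$ is any nonzero $k$-subspace of $E$. In \S\ref{sec5}, the role of $k$ will be played by $G$ and by $H$.

\subsection{Admissible maps}
A linear map $L\colon T\to E/k$ is \emph{admissible} if $tL(t)\in T$ for all $t\in T$. Here and below, $L(t)$ also denotes a chosen representative in $E$. Polarising, we get
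\begin{equation}\label{sym}
xL(y)\equiv yL(x)\pmod T\qquad(x,y\in T).
\end{equation}
For admissible maps $L$ and $L'$, put
\[ c_{L,L'}(t)=L(t)L'(t)+L\big(tL'(t)\big)+L'\big(tL(t)\big)\in E/k. \]
This is independent of the representatives of $L(t)$ and $L'(t)$, quadratic in $t$, and bilinear in $(L,L')$. A vector space $\cL$ of admissible maps is \emph{compatible} if $c_{L,L'}=0$ for all $L,L'\in\cL$. By \eqref{sym}, we have $t\,c_{L,L'}(t)\equiv tL(t)L'(t)$ modulo $T$. So if $\cL$ is compatible and $M_t\subseteq E$ is the preimage of $\{L(t)\mid L\in\cL\}$, then
\begin{equation}\label{triple}
t\,M_tM_t\subseteq T.
\end{equation}

\begin{lemma}\label{product}
Let $L$ be admissible with kernel $P$, and let $Z\subseteq E$ be the preimage of $L(T)$. Then $T=ZP$.
\end{lemma}

\begin{proof}
The inclusion $ZP\subseteq T$ follows from \eqref{sym}. Let
\[ R=\{(z,t)\in E\times T\mid z\text{ represents }L(t)\}. \]
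Then $q(z,t)=z^2$ is a $k$-valued quadratic form on $R$, and $\sigma(z,t)=t/z=zt/q(z,t)$ defines a rational map $\sigma\colon R\dashrightarrow T$. Its differential at $(1,0)$ is the projection onto $T$, so $\sigma$ is dominant. For a point $x$ of $T$ over an extension $k'$ of $k$, put
\[ R_x=\{(z,t)\in R\otimes k'\mid t=xz\}. \]
This is nonzero on the image of $\sigma$, and hence for all $x$ by semicontinuity.

Let $x\in T$, and apply this to $\lambda x$, where $\lambda$ is a variable. We get a nonzero $(z(\lambda),t(\lambda))\in R[\lambda]$ with $t(\lambda)=\lambda xz(\lambda)$. Let $z_0\in Z$ be the leading coefficient of $z(\lambda)$. The coefficient of $\lambda^{\deg z+1}$ in our pair is $(0,xz_0)$, so $xz_0\in P$. Hence $x\in z_0^{-1}P=z_0P$.
\end{proof}

The point of the next lemma is that $k$ need not be perfect.

\begin{lemma}\label{eigen}
Suppose that $k\subsetneq T$, and let $L$ be an admissible map induced by an endomorphism of $T/k$. Then this endomorphism has an eigenvalue in $k$.
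\end{lemma}

\begin{proof}
We keep the notation of the last proof. We may assume that $L\neq0$. Then $q$ represents two $k^2$-independent elements, and so is irreducible. Since $\dim R_0=1$, the space $R_x$ is generically a line. Let $\rho\colon T\to R$ be a polynomial map with coprime coordinates which generically spans this line. On the open set where $\dim R_x=1$, the $R_x$ form a line subbundle, so $\rho$ has no zero there.

As $r\in R_{\sigma(r)}$, we have $\rho(\sigma(r))=\mu(r)\,r$ for a nonzero rational function $\mu$ on $R$. It is homogeneous of degree $-1$ and regular where $q\neq0$. Thus $\mu=p/q^e$ for a form $p$ of odd degree. Let $p_0$ be an irreducible factor of $p$ of odd degree. At the generic point $r=(z,t)$ of the hypersurface $p_0=0$, we have $q\neq0$ and $\rho(\sigma(r))=0$. Hence the space
\[ \{(z',t')\in R\mid zt'=z't\} \]
has dimension $\geq2$ at that point, and therefore at all points of the hypersurface.

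Now $R$ contains the plane $k\times k$. As $k$ has no proper extension of odd degree, $p_0$ has a zero $(a,b)\neq(0,0)$ in this plane. The equation $at'=bz'$ cuts out only a line in $k\times k$, so it has a solution $(z',t')\in R$ with $t'\notin k$. Then $b\neq0$ and $L(t')=(a/b)t'$.
\end{proof}

\subsection{The triangularisation theorem}

\begin{theorem}\label{flag}
A compatible space $\cL$ has a basis $L_1,\dots,L_d$ with the following property. Put $T_0=T$ and $T_a=T_{a-1}\cap\ker L_a$, and let $Z_a\subseteq E$ be the preimage of $L_a(T_{a-1})$. Then
\[ Z_a\neq k\qquad\text{and}\qquad T_{a-1}=Z_aT_a\qquad(1\leq a\leq d), \]
and all elements of $\cL$ restrict to admissible maps on each $T_a$.
\end{theorem}

\begin{proof}
We use induction on $\dim\cL$. Choose $L_1\neq0$ of minimal rank. By Lemma \ref{product}, $T=Z_1T_1$, and in particular $T_1\neq0$. For $t\in T_1$ and $L\in\cL$, the equation $c_{L_1,L}(t)=0$ reads $L_1(tL(t))=0$. So $\cL$ restricts to a compatible space of admissible maps on $T_1$. It remains to show that any $L\in\cL$ which vanishes on $T_1$ is a multiple of $L_1$.

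Polarising $c_{L_1,L}=0$ at $x\in T$ and $y\in T_1$ gives $L(yL_1(x))=L_1(yL(x))$. Since $T=Z_1T_1$, we get $L(T)\subseteq L_1(T)$. Thus $L=f\circ L_1$ for an endomorphism $f$ of $Z_1/k$. The equation $c_{L_1,L}(t)=0$ now shows that $L_1(t)L(t)\in Z_1$, so $f$ is admissible on $Z_1$. By Lemma \ref{eigen}, it has an eigenvalue $\lambda\in k$. Then $L+\lambda L_1$ has smaller rank than $L_1$, and so is zero.
\end{proof}

\subsection{Two independence statements}
In the situation of Theorem \ref{flag}, lift each $L_a$ to a linear map $T\to E$ vanishing on $T_a$, again denoted $L_a$. Put
\[ S_{ab}(x,y)=L_a(x)L_b(y)+L_a\big(xL_b(y)+yL_b(x)\big)\in E/k. \]

\begin{lemma}\label{independence}
Let $\cL$ be compatible, and suppose that $\St(T)=k$.
\begin{enumerate}
\item For $y$ in a dense open subset of $T$, the map $\cL\to E/k$, $L\mapsto L(y)$ is injective.
\item Let $\kappa_{ab}\in k$. Suppose that, for each $x\in T$, the map $y\mapsto\sum\kappa_{ab}S_{ab}(x,y)$ belongs to $\cL$. Then the matrix $(\kappa_{ab})$ is alternating.
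\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $y$ so that evaluation at $y$ has maximal rank and $yZ_a\not\subseteq T$ for all $a$. These are nonempty open conditions. Suppose that $L(y)=0$, where $L=L_a+\sum_{b<a}\lambda_bL_b$. Then $L(x)\in M_y$ for all $x$, since otherwise evaluation at $y+\lambda x$ would have larger rank for general $\lambda$. Taking $x\in T_{a-1}$ gives $Z_a\subseteq M_y$. Hence $yZ_a\subseteq T$, a contradiction.

(2) Write $\sum\kappa_{ab}S_{ab}(x,y)=\sum\alpha_a(x)L_a(y)$ with linear forms $\alpha_a$. Adding the same equation with $x$ and $y$ exchanged, we obtain
\[ \sum_aL_a(x)e_a(y)\in M_y,\qquad\text{where}\quad e_a(y)=\alpha_a(y)+\sum_b(\kappa_{ab}+\kappa_{ba})L_b(y)\in M_y. \]
Suppose that some $e_a$ is nonzero, and take $a$ maximal. For $x\in T_{a-1}$, we get $L_a(x)e_a(y)\in M_y$. If $e_a(y)\neq0$, it follows that $Z_a\subseteq M_yM_y$, and so $yZ_a\subseteq T$ by \eqref{triple}. Such $y$ span $T$, which contradicts $\St(T)=k$. So all $e_a$ vanish. Thus $(\kappa_{ab})$ is symmetric and all $\alpha_a$ vanish.

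The map $S_{ab}+S_{ba}$ is the polarisation of $c_{L_a,L_b}=0$. We are therefore left with $\sum\kappa_{aa}S_{aa}=0$. Suppose that $a$ is maximal with $\kappa_{aa}\neq0$. For $x,y\in T_{a-1}$, the terms with smaller index vanish, and $xL_a(y)+yL_a(x)\in T_{a-1}$. Hence $L_a(x)L_a(y)\in Z_a$. So $Z_a$ is a field, and it stabilises $T=Z_1\cdots Z_dT_d$. This is again a contradiction.
\end{proof}

\section{Critical products of subspaces}\label{sec4}

Here $E/k$ is any extension of exponent one and degree $n>1$, and dimensions are taken over $k$. Let $w(r)$ be the number of integers $\geq3$ which occur as the remainder of $r$ modulo some power of $2$, now including $r$ itself. Thus
\begin{equation}\label{w}
w(r)\leq\ell(r)+1\qquad\text{and}\qquad w(r)\leq w(2r).
\end{equation}
The aim of this section is the following bound.

\begin{proposition}\label{digits}
Let $Z_1,\dots,Z_d$ be subspaces of $E$ of dimension $>1$. Suppose that $T=Z_1\cdots Z_d$ has trivial stabiliser and dimension $1+\sum(\dim Z_a-1)$. Then $d\leq w(\dim T)$.
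\end{proposition}

We use the linear Kneser theorem, which Bachoc, Serra and Z\'emor proved for arbitrary field extensions \cite[Thm.~3]{BSZ}. Applied over the field $J=\St(AX)$, it says that nonzero subspaces $A$ and $X$ satisfy
\begin{equation}\label{kneser}
\dim AX\geq\dim JA+\dim JX-\dim J.
\end{equation}
If $1\in A$, $k(A)=E$ and $AX\neq E$, then $JA\neq J$, and we get the Olson-type bound
\begin{equation}\label{olson}
\dim AX\geq\dim X+\tfrac12\dim A.
\end{equation}
The two lemmas below are modelled on Kemperman's structure theory for abelian groups \cite{Ke}, in the symmetric form used by DeVos \cite{DV}. The linear Kemperman transform in the first of them appears in \cite{EL}.

Call a tuple $(A_0,\dots,A_d)$ of subspaces \emph{critical} if $A_0\cdots A_d$ is a hyperplane $\ker\mu$ and $\sum(\dim A_j-1)=n-2$. A hyperplane has odd dimension, and hence trivial stabiliser. So all partial products have trivial stabiliser. In particular, no member has dimension $2$. By \eqref{kneser}, the product of the members indexed by a set $I$ has dimension exactly $1+\sum_{j\in I}(\dim A_j-1)$. It is thus the orthogonal complement of the product of the other members for the pairing $\mu(xy)$, and replacing several members by their product gives another critical tuple. We also note that, for any nonzero linear form $\mu$ and any proper nonzero subspace $X$,
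\begin{equation}\label{perp}
(XX^\perp)^\perp=\St(X).
\end{equation}

\begin{lemma}\label{subfield}
Let $(A,X,Y)$ be critical, with $1\in A$ and $1<\dim A\leq\dim X,\dim Y$. Then $k(A)\neq E$.
\end{lemma}

\begin{proof}
Let $a\in A\setminus k$. Since $\dim(X+aX)\leq\dim AX<2\dim X$, we have $X\cap aX\neq0$. Likewise $Y\cap aY\neq0$. One of the pairs $(X\cap aX,\,Y+aY)$ and $(X+aX,\,Y\cap aY)$, say $(X',Y')$, has total dimension $\geq\dim X+\dim Y$. Both $X'$ and $Y'$ are stable under $a$, and $X'Y'\subseteq XY$. Hence
\[ \dim AX'\leq n-\dim Y'<\dim A+\dim X'. \]
By \eqref{kneser}, the field $J_a=\St(AX')$ satisfies
\[ a\in J_a,\qquad J_aA\neq E,\qquad\dim J_aA-\dim A<\dim J_a. \]

Let $J$ have maximal degree among the $J_a$, and put $A'=JA$. If $A'$ is a field, we are done. Assume that it is not. For every $a\in A\setminus k$, the space $A\cap aA$ has codimension $<\dim J$ in $A$, hence codimension $<2\dim J$ in $A'$. So $A'\cap aA'$ has codimension $\leq1$ in $A'$ over $J$. Since $A$ is Zariski dense in the $J$-space $A'$, the same holds for the generic element of $A'$. Lemma \ref{UH}, applied to $A'$ over $J$, gives
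\[ \dim J(A)\leq\dim A'+\dim J<\dim A+2\dim J. \]
As $A'$ is not a field, $[J(A):J]\geq4$. It follows that $\dim J(A)<2\dim A\leq n$.
\end{proof}

\begin{lemma}\label{reduce}
Let $(A,X,Y)$ be critical, with $1\in A$ and $M=k(A)\neq k$. Then $X=X^\circ\oplus xX'$ and $Y=Y^\circ\oplus yY'$, where $x,y\in E^*$, the triple $(A,X',Y')$ is critical in $M$, and $X^\circ$, $Y^\circ$ are $M$-subspaces whose $M$-dimensions add up to $[E:M]-1$.
\end{lemma}

\begin{proof}
Put $q=\dim M$, and write $\mu=\mu_0\circ\mu_1$ with $\mu_1\colon E\to M$ linear over $M$. Let $X^\circ$ and $Y^\circ$ be the orthogonal complements of $MY$ and $MX$ for the pairing $\mu_1(xy)$. Then $X^\circ\subseteq(AY)^\perp=X$, and likewise $Y^\circ\subseteq Y$. The spaces $\bar X=X/X^\circ$ and $\bar Y=Y/Y^\circ$ span dual $M$-spaces of some dimension $\rho$, and
\begin{equation}\label{count}
\dim\bar X+\dim\bar Y=\rho q-\dim A+1.
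\end{equation}
In particular $\rho\geq1$. We claim that $\rho=1$.

A complete flag of $M$-subspaces of $M\bar X$ and its dual flag give graded pieces $X_j,Y_j\subseteq M$ of $\bar X,\bar Y$ ($1\leq j\leq\rho$), with $\mu_0(AX_jY_j)=0$. The integers $q-\dim X_j-\dim Y_j$ are nonnegative, and their sum is $\dim A-1$. If $X_j$ and $Y_j$ are both nonzero, the $j$-th integer is $\geq\frac12\dim A$, by \eqref{olson} in $M$. This can therefore happen for at most one $j$. It happens for $j=1$ if the flag begins with the line through some $x\in\bar X\setminus0$, and then $Y_1=\mu_1(x\bar Y)$.

Suppose that $\rho\geq2$. If $\mu_1(xy)=0$ for some nonzero $x\in\bar X$ and $y\in\bar Y$, choose a flag with line $Mx$ and hyperplane $y^\perp$. Then $X_\rho$ and $Y_\rho$ are also both nonzero, which is impossible. So no such pair exists, and $\dim\bar Y=\dim Y_1<q-\frac12\dim A$. The same bound holds for $\bar X$ by symmetry, contradicting \eqref{count}.

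Thus $\rho=1$. Choosing $x\in MX$ and $y\in MY$ with $\mu_1(xy)=1$, we get the stated decompositions, with $\mu_0(AX'Y')=0$ and $\dim A+\dim X'+\dim Y'=q+1$. Since $AX=X^\circ\oplus xAX'$, the space $AX'$ has trivial stabiliser and dimension $q-\dim Y'$. By \eqref{perp}, $AX'Y'$ is a hyperplane in $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{digits}]
By \eqref{perp}, the tuple $(T^\perp,Z_1,\dots,Z_d)$ is critical. So it suffices to prove the following statement by induction on $n$: if $(A_0,\dots,A_d)$ is critical, $r=n-\dim A_0$, and $\delta$ is the number of $j\geq1$ with $\dim A_j>1$, then $\delta\leq w(r)$. After scaling, we may assume that all members contain $1$.

Suppose that at most two members have dimension $>1$. If $\delta=1$, then $r\geq3$. If $\delta=2$, then $r=n-1\geq5$, so $r\equiv7\pmod 8$. The statement holds in both cases.

Otherwise, let $X,Y$ be the two largest members and $A$ the third largest. Absorbing the remaining members into $X$, we see from Lemma \ref{subfield} that $M=k(A)$ is a proper subfield. Its degree $q$ satisfies $q>\dim A\geq3$. Let $A_j$ be a member other than $A,X,Y$. Since $\dim A_j<q$, Lemma \ref{reduce}, applied to $A$, $A_j$ and the product of the rest, shows that $A_j\subseteq M$.

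Now apply Lemma \ref{reduce} to the product of all members other than $X,Y$, together with $X$ and $Y$. Replacing $X,Y$ by $X',Y'$ gives a critical tuple in $M$, with invariants $r'<q$ and $\delta'$. We have
\[ \dim X=\dim X'+l_Xq,\qquad\dim Y=\dim Y'+l_Yq,\qquad l_X+l_Y=n/q-1. \]
Then $r=r'+lq$, where $l$ is the sum of those of $l_X,l_Y$ which belong to members other than $A_0$. As $q\geq4$, the difference $w(r)-w(r')$ is the number of ones in the binary expansion of $l$. On the other hand, $\delta-\delta'$ is at most the number of nonzero summands of $l$. If there are two of them, then $l=n/q-1>1$ has at least two ones. In all cases $\delta-\delta'\leq w(r)-w(r')$, and the induction hypothesis finishes the proof.
\end{proof}

\section{Main theorem}\label{sec5}

We return to the notation of \S\S\ref{generic} and \ref{derivatives}, and assume that $T\neq E$. Then $T$ is not a field, so $K\subseteq H\subseteq G\subsetneq T$. The fields $H$ and $G$ are separably closed. The infinite set $V$ is a $k$-space which spans $T$ over each of them, and is thus Zariski dense in $T$.

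Let $\mathcal Q$ be the $G$-vector space of all maps $V\to E/T$, and define
\[ \Psi\colon E\to\mathcal Q,\qquad\Psi(e)(y)=y\,\partial_ye. \]
The restriction of $\Psi$ to $G$ is a derivation with kernel $H$. So $\Psi(G)$ is an $H$-space of dimension $[G:H]-1$. In particular:
\begin{equation}\label{small}
\Psi(G)\text{ contains no nonzero $G$-subspace.}
\end{equation}

\subsection{The operators}

\begin{lemma}\label{key}
For $h\in H$ and $x,y\in V$, we have
\[ \gamma_x(h):=\partial_xh+\nabla(hx)\in H\qquad\text{and}\qquad\beta_y(h):=\Delta_yh+\nabla(y\,\partial_yh)\in H_y. \]
\end{lemma}

\begin{proof}
We compute modulo $T$, using \eqref{nabla}. First, $y\gamma_x\equiv y\partial_xh+x\partial_yh\equiv0$, by polarising $\Psi(h)=0$. So $\gamma_x\in G$. Next,
\[ y\,\partial_y\gamma_x=\partial_x(y\,\partial_yh)+y\,\partial_y\nabla(hx)\equiv x\nabla(y\,\partial_yh)+\Delta_y(hx)=x\beta_y. \]
Thus the $G$-linear map $T\to\mathcal Q$, $t\mapsto(y\mapsto t\beta_y)$ sends $V$, and hence $T=HV$, into $\Psi(G)$. By \eqref{small}, it is zero. This means that $\gamma_x\in H$ and $\beta_y\in G$. Finally, $y\,\partial_y\beta_y=\Delta_y(y\,\partial_yh)+y\,\partial_y\nabla(y\,\partial_yh)\equiv0$.
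\end{proof}

For $h\in H$, define an additive map
\[ L_h\colon T\to E/H,\qquad L_h(t)=\nabla(ht)+h\nabla t. \]
By Lemma \ref{key}, for $h'\in H$ and $x\in V$ we have
\[ L_h(h'x)=\partial_x(hh')+h\,\partial_xh'=h'\partial_xh. \]
So $L_h$ is $H$-linear, $h\mapsto L_h$ is a $K$-derivation, and $L_\xi$ is the natural map. The quadratic map $t\mapsto tL_h(t)\in E/T$ vanishes on the additive group $V$, which spans $T$. Hence $L_h$ is admissible over $H$. The product rule for $\Delta_y$ gives, for $y\in V$,
\begin{equation}\label{defect}
c_{L_h,L_{h'}}(y)=\beta_y(hh')+h\beta_y(h')+h'\beta_y(h)\in H_y/H.
\end{equation}

Let $\cL$ be the $H$-span of the $L_h$. For $L\in\cL$, let $\bar L\colon T\to E/G$ be its reduction. This is $G$-linear, because \eqref{sym} gives $t'L(gt)\equiv gtL(t')\equiv gt'L(t)$ modulo $T$ for all $t'\in T$. Let $\bar\cL$ be the $G$-span of these reductions, and put
\[ d=\dim_G\bar\cL. \]
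By \eqref{defect}, $\bar\cL$ is a compatible space over $G$. Since $\St(T)=G$, all the results of \S\ref{sec3} apply to it.

\begin{proposition}\label{bound}
We have $d\leq w(\dim_GT)$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{flag} to $\bar\cL$. We have $0\neq T_d\subseteq\ker\bar L_\xi=G$. So $T=Z_1\cdots Z_d$ and $\dim_GT=1+\sum(\dim_GZ_a-1)$. Now use Proposition \ref{digits}.
\end{proof}

\subsection{Comparison of $H$ and $G$}
The field $G$ may be larger than $H$. We show that this creates no new relations among the operators.

\begin{proposition}\label{rational}
The natural map $\cL\otimes_HG\to\bar\cL$ is an isomorphism.
\end{proposition}

The proof needs two lemmas. For $t\in T$ and $y\in V$, put $D_yt=\partial_yt+y\nabla t$, which lies in $T$ by \eqref{nabla}.

\begin{lemma}\label{Lambda}
For $L\in\cL$, the following formula defines a $G$-linear map $\Lambda_L\colon T\to\mathcal Q$:
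\[ \Lambda_L(t)(y)=\Psi\big(L(t)\big)(y)+\bar L(y)\,D_yt. \]
\end{lemma}

\begin{proof}
The formula is well defined, since $\Psi(H)=0$, $GD_yt\subseteq T$ and $yL(y)U\subseteq T$. By \eqref{nabla}, we have, modulo $T$,
\[ y\,\partial_yL_h(t)\equiv\Delta_y(ht)+h\Delta_yt+y\,\partial_yh\,\nabla t=t\,\Delta_yh+\partial_yh\,D_yt. \]
So $\Lambda_{L_h}(t)(y)=t\,\Delta_yh$. For $e\in H$, we have
\[ \Lambda_{eL}(t)(y)=e\Lambda_L(t)(y)+(y\,\partial_ye)\,L(t). \]
The last term is $G$-linear in $t$, because $y\,\partial_ye\in T$ and $\bar L$ is $G$-linear.
\end{proof}

An additive map $f$ between $G$-spaces has \emph{order $\leq1$} if $t\mapsto f(gt)+gf(t)$ is $G$-linear for every $g\in G$.

\begin{lemma}\label{lift}
Suppose that the $G$-span of $\Psi(G)$ has dimension $\geq2$.
\begin{enumerate}
\item Let $f\colon G\to\mathcal Q$ be $H$-linear of order $\leq1$, with image in $\Psi(G)$. Then there is a unique $c\in G$ such that $f(g)=\Psi(cg)$ for all $g$.
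\item Every $L\in\cL$ lifts to a $G$-linear map $\tilde L\colon T\to E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We start with a remark. Let $\theta$ be a nonzero $H$-linear derivation from $G$ to a $G$-space. Then $\theta(G)$ has odd dimension over the field $\ker\theta$. So any $u\in G$ with $u\,\theta(G)\subseteq\theta(G)$ lies in $\ker\theta$.

Uniqueness of $c$ is clear. For dimension reasons, $f(g_0)=0$ for some $g_0\neq0$. Replacing $f$ by $g\mapsto f(g_0g)$, we may assume that $f(1)=0$. Then $f$ is a derivation. Write $f(g)=\Psi(u_g)$ with $u_g\in G$. For $g,g'\in G$, we have
\[ u_g\Psi(g')+u_{g'}\Psi(g)=\Psi(u_{gg'}+gu_{g'}+g'u_g). \]
Fix $g$, and let $\theta$ be the reduction of $\Psi|_G$ modulo $G\Psi(g)$. It is nonzero by hypothesis, and the formula shows that $u_g\theta(G)\subseteq\theta(G)$. So $\theta(u_g)=0$, that is, $f(g)\in G\Psi(g)$. Comparing $g$, $g'$ and $g+g'$ when $\Psi(g)$ and $\Psi(g')$ are independent, we see that $f=c\Psi$ for a constant $c\in G$. Then $c\Psi(G)\subseteq\Psi(G)$, so $c\in H$ by the remark, and $f(g)=\Psi(cg)$.

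(2) Choose a $G$-linear lift $L^0\colon T\to E$ of $\bar L$, and put $f(t)=\Psi(L(t)+L^0(t))$. This map is $H$-linear with image in $\Psi(G)$, and
\[ f(t)(y)=\Lambda_L(t)(y)+L(y)\,\partial_yt+yL(y)\,\nabla t+y\,\partial_yL^0(t). \]
Write $yL(y)=\sum g_jy_j$ with $g_j\in G$ and $y_j\in V$. By \eqref{nabla}, the third term is $\sum g_j\partial_{y_j}t$. So each term has order $\leq1$ in $t$, and hence so has $f$. By (1), for each $t$ there is a unique $\nu(t)\in G$ with $f(gt)=\Psi(\nu(t)g)$ for all $g$. By uniqueness, $\nu$ is $G$-linear. Taking $g=1$, we find that $L(t)+L^0(t)+\nu(t)\in H$. Thus $L^0+\nu$ is the required lift.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rational}]
The map is surjective, and we may assume that $H\neq G$.

\emph{Case 1: the $G$-span of $\Psi(G)$ is a line.} Let $\Psi(g_0)$ span it. Then $H_y=H$ on the dense open subset of $V$ where $y\,\partial_yg_0\notin T$. By \eqref{defect}, $\cL$ is compatible over $H$. Take a basis $L_1,L_2,\dots$ of $\cL$ as in Theorem \ref{flag}, and suppose that $\sum_{b\leq a}g_b\bar L_b=0$ with $g_b\in G$ and $g_a=1$. Restricting to $T_{a-1}$ shows that $Z_a\subseteq G$. By Lemma \ref{Lambda}, the map
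\[ t\longmapsto\sum_{b\leq a}g_b\Psi\big(L_b(t)\big)=\sum_{b\leq a}g_b\Lambda_{L_b}(t) \]
is $G$-linear. It vanishes on $T_a$, and hence on $T_{a-1}=Z_aT_a$. Thus $\Psi(Z_a)=0$. This gives $Z_a=H$, a contradiction.

\emph{Case 2: the span has dimension $\geq2$.} Choose $h_1,\dots,h_d\in H$ such that the $\bar L_{h_j}$ form a basis of $\bar\cL$. Let $h_0\in H$, and write $\sum_{j=0}^da_j\bar L_{h_j}=0$ with $a_j\in G$ and $a_0=1$. Let $\tilde L_j$ be a $G$-linear lift of $L_{h_j}$. It suffices to prove that $\sum a_j\tilde L_j=0$ and that all $a_j$ lie in $H$, since then $L_{h_1},\dots,L_{h_d}$ span $\cL$.

The map $\nu=\sum a_j\tilde L_j$ is a $G$-linear form on $T$, and
\[ \Psi\big(\nu(t)\big)(y)=\sum_j(y\,\partial_ya_j)\,\tilde L_j(t)+\sum_ja_j\Lambda_{L_{h_j}}(t)(y). \]
So $\Psi\circ\nu$ is $G$-linear, and it vanishes by \eqref{small}. Hence $\nu(T)\subseteq H\neq G$, which forces $\nu=0$.

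For $y\in V$, consider the following symmetric bilinear form on the $G$-span of the $\tilde L_j$:
\[ b_y(L,L')=L(y)L'(y)+L\big(yL'(y)\big)+L'\big(yL(y)\big). \]
By \eqref{defect}, its values $b_y(\tilde L_i,\tilde L_j)$ lie in $H_y$ for $0\leq i,j\leq d$. Moreover, $b_y(L,L)=L(y)^2$. By Lemma \ref{independence}(1), $b_y$ is therefore anisotropic, and hence nondegenerate, for $y$ in a dense open subset of $V$. For such $y$, the elements $a_1,\dots,a_d$ are the unique solution of the system
\[ \sum_{j=1}^da_j\,b_y(\tilde L_i,\tilde L_j)=b_y(\tilde L_i,\tilde L_0)\qquad(1\leq i\leq d), \]
whose coefficients lie in $H_y$. So $a_j\in H_y$. The polynomial map $y\mapsto y\,\partial_ya_j\in E/T$ thus vanishes on a dense subset of $V$, and $a_j\in H$.
\end{proof}

\subsection{The field of constants}
Let $H_0=\{h\in H\mid L_h=0\}$. This is a subfield of $H$ containing $K$.

\begin{proposition}\label{degree}
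We have $[H:H_0]=2^d$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the $H$-space of the derivations $h\mapsto\lambda(L_h)$ of $H$, where $\lambda$ runs over the linear forms on $\cL$. It has dimension $d$ by Proposition \ref{rational}, and its field of constants is $H_0$. Jacobson's theorem \cite{Ja} says that a $d$-dimensional space of derivations which is closed under brackets and squares has a field of constants of index $2^d$. Closure under squares implies closure under brackets, so we need only show that $\theta^2\in\mathcal D$ for $\theta\in\mathcal D$.

A derivation lies in $\mathcal D$ if and only if it respects every relation $\sum a_jL_{h_j}=0$ with $a_j,h_j\in H$. Fix such a relation. Applying $\theta$ to $\sum a_j\theta(h_j)=0$, we see that it is enough to prove
\begin{equation}\label{goal}
\sum_j\theta(a_j)\theta(h_j)=0.
\end{equation}

For $x,y\in V$, put $g_y=\sum a_j\partial_yh_j\in H$ and $q_j=x\,\partial_yh_j+y\,\partial_xh_j\in T$. We compute modulo $G$. Polarising $\beta_y(h_j)\equiv0$ gives $\partial_x\partial_yh_j\equiv\nabla q_j$. Hence
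\[ \partial_xg_y+\sum_j\partial_xa_j\,\partial_yh_j\equiv\sum_ja_j\nabla q_j\equiv\nabla(xg_y+yg_x)+\sum_jL_{a_j}(q_j). \]
Since $\nabla(xg_y)\equiv\partial_xg_y$ and $\nabla(yg_x)\equiv L_{g_x}(y)$, we obtain
\[ \sum_j\Big(\partial_xa_j\,\partial_yh_j+\bar L_{a_j}(x\,\partial_yh_j+y\,\partial_xh_j)\Big)\equiv\bar L_{g_x}(y). \]
Changing $\partial_yh_j$ by an element of $G$ does not alter the left-hand side. For fixed $x$, changing $\partial_xa_j$ or $\partial_xh_j$ by an element of $G$ alters it, as a function of $y$, by an element of $\bar\cL$. We may therefore replace all these derivatives by the values of $G$-linear lifts of the corresponding operators. As $V$ spans $T$, the matrix of the tensor $\sum\bar L_{a_j}\otimes\bar L_{h_j}$ satisfies the hypothesis of Lemma \ref{independence}(2). So this tensor is alternating. Every linear form on $\cL$ extends to $\bar\cL$ by Proposition \ref{rational}, and \eqref{goal} follows.
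\end{proof}

In characteristic $2$, an element with vanishing derivatives need not be constant. We get around this by bringing in a second generic point.

\begin{proposition}\label{constant}
We have $H_0\subseteq C\otimes_kK$.
\end{proposition}

\begin{proof}
Let $h\in H_0$ and put $W_0=H\cap W$. Then $\nabla(hx)\in W_0$ for all $x\in V$, so $hW\subseteq W+\xi W_0$. The space $W_0+\xi W_0\subseteq H$ has $K$-dimension $2\dim W_0-\dim U$. Therefore
\[ 2\dim_K\frac{W+hW}{W}\leq2(\dim W_0-\dim U)\leq[H:K]-\dim U<[G:K]. \]
Let $\xi'=\sum x_j'v_j$ for new variables $x'_j$. Let $T'$ be the $K(x')$-span of $V+\xi'V$ in $E(x')$, and put $G'=\St(T')$. Then $[G':K(x')]=[G:K]$. By the last inequality, the $G'$-space $(T'+hT')/T'$ has dimension $<[G':K(x')]$ over $K(x')$. It is therefore zero, and $h\in G'$.

The space $G'$ is defined over $k(x')$, and $N\cap G'=C$. Write $h=\sum n_j\otimes\lambda_j$ with $n_j\in N$ and with $\lambda_j\in K$ linearly independent over $k$. The $\lambda_j$ remain independent over $k(x')$, so all $n_j$ lie in $C$.
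\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Scale $\phi$ so that $1\in D(\phi)$, and take $k=F^2$ and $V=D(\phi)$. Note that $2^{s_0}\leq\dim\phi_1<[N:k]$. We claim that $[C:k]\geq2^{s_0}$. If $T=E$, then $C=N$ and this is clear.

Suppose that $T\neq E$. By Lemma \ref{UH} and \eqref{dict}, we have $[G:K]\geq[H:K]\geq2^{s+1}$ and $\dim_KT=2^{s+1}m$. So $m$ is the product of $\dim_GT$ and a power of $2$. Proposition \ref{bound} and \eqref{w} give $d\leq w(m)\leq\ell(m)+1$. By Propositions \ref{constant} and \ref{degree},
\[ [C:k]\geq[H_0:K]=2^{-d}[H:K]\geq2^{s-\ell(m)}. \]
This proves the claim.

Choose a subfield of $C$ of degree $2^{s_0}$ over $k$, and let $\pi$ be the corresponding quasi-Pfister form. Assertion (1) holds by \S\ref{generic}(a), and assertion (2) by Lemma \ref{neighbour}.
\end{proof}

\section{Optimality of the main theorem}\label{sec6}

\subsection{Three constructions}
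Call an anisotropic form $\phi$ of dimension $\geq2$ over $F$ \emph{primitive} if $1\in D(\phi)$ and $C(\phi)=F^2$. This property is preserved by purely transcendental extensions. In the next two proofs, $F'$ is the function field of the affine quadric $\phi=0$, and $A'$ denotes the $F'^2$-span of a subset $A$ of $F$.

\begin{lemma}\label{start}
Let $m\geq3$, and let $q>m$ be a power of $2$. Over a purely transcendental extension of any given field, there is a primitive form $\phi$ with $\ione(\phi)=1$ and $\dim\phi_1=m$ whose norm field has degree $\leq2q$.
\end{lemma}

\begin{proof}
Adjoining variables, we get fields $F_0^2\subseteq B\subseteq F_0$ with $[B:F_0^2]=q$. Let $F=F_0(e)$ for a variable $e$.

If $m$ is odd, take $\phi=\tau\perp\form e$, where $\tau$ is anisotropic of dimension $m$ over $F_0$ and $1\in D(\tau)\subseteq B$. Then $F'/F_0$ is purely transcendental, so $\dim\phi_1=m$. No binary form divides $\phi_1$, so $\phi$ is primitive by \S\ref{generic}(a).

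If $m$ is even, then $4\leq m\leq q-2$. Fix $b\in B\setminus F_0^2$. Choose $A=D(\tau)\subseteq B$ of dimension $m-1$ with $1\in A$ and $\dim(A+bA)=m+2$. For this, take a $b$-stable subspace of dimension $m-4$ and add three vectors, one of them $1$, which are independent modulo it over $F_0^2(b)$. Put $\phi=\tau\perp e\form{1,b}$. Then $F'=F_0(X,Y_1,Y_2)$, with $e=x/y$ for $x=\tau(X)$ and $y=Y_1^2+bY_2^2$. Hence
\[ D(\phi_{F'})=A'+F'^2bx. \]
This space has dimension $m$, and so it is not stable under $b$.

Let $c=\alpha+e\beta\in C(\phi)$, where $\alpha,\beta\in BF^2$. The derivations $\partial/\partial(Y_j^2)$ of $B'=B(X^2,Y_1^2,Y_2^2)$ kill $BF^2$. They preserve $D(\phi_{F'})$, and hence its stabiliser. This stabiliser thus contains $\beta x/y^2$ and $b\beta x/y^2$, so $\beta=0$. If $cAF^2\not\subseteq AF^2$, then $A+cA$ spans $D(\phi_{F'})$, which is thus defined over $F^2$ inside $BF^2\otimes_{F^2}F'^2$. As it contains $bx$ and the $X_j$ are algebraically independent over $F$, it contains $bA$. This is impossible. So $c$ stabilises the odd-dimensional space $AF^2$, and $c\in F^2$.
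\end{proof}

The next construction extends Vishik's example. Up to similarity, the form in \cite[Lem.~4.4]{S1} has the shape below, with $\dim\tau=4$, $\dim\pi=8$ and $l=1$.

\begin{lemma}\label{double}
Let $\tau$ be a primitive form and $\pi$ an anisotropic quasi-Pfister form over $F_0$, with $D(\tau)\subseteq D(\pi)$. Let $F=F_0(e,f_1,\dots,f_l)$ be a rational function field, where $l\geq1$. Then
\[ \phi=\form{1,e}\otimes\tau\ \perp\ \form{f_1,\dots,f_l}\otimes\pi \]
is primitive, with $\ione(\phi)=2\,\ione(\tau)$ and $\dim\phi_1=2\dim\tau_1+l\dim\pi$.
\end{lemma}

\begin{proof}
The form $\phi$ is clearly anisotropic. Put $A=D(\tau)$ and $B=D(\pi)$. Let $x=\tau(X)$, $y=\tau(Y)$ and $z_j=\pi(Z_j)$ be independent generic values. Then $F'=F_0(f,X,Y,Z)$, with $e=(x+\sum f_jz_j)/y$. Hence
\[ D(\phi_{F'})=S\oplus f_1B'\oplus\dots\oplus f_lB',\qquad S=A'+(x/y)A'\subseteq B'. \]
By \S\ref{generic}(b), we have $\dim S=2\dim\tau_1$, which gives the two formulas. We also have $S\neq B'$, because $\tau$ is primitive.

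Let $c\in C(\phi)$. Since $c\in D(\phi_{F'})$, we can write $c=c_0+\sum c_jf_j$ with all $c_j\in B'$. The square-free monomials in the $f_j$ are independent over $B'$, and the component of $cf_jB'$ along $1$ is $c_jB'$. This must lie in $S$, so $c_j=0$ for $j\geq1$. Thus $c\in B'$ and $cS\subseteq S$.

The derivation $\partial/\partial f_j$ of $F'$ kills $B'$, and it restricts on $F$ to $\partial/\partial f_j+(z_j/y)\,\partial/\partial e$. Since $z_j/y\notin F$, all partial derivatives of $c\in B(e,f_1,\dots,f_l)$ vanish. So $c\in BF^2$. Now $B'=BF^2\otimes_{F^2}F'^2$, and $X,Y$ are algebraically independent over $F$. Hence $c$ already stabilises the $F(X,Y)^2$-span of $xA+yA$. By \S\ref{generic}(b), $c\in C(\tau_F)=F^2$.
\end{proof}

\begin{lemma}\label{multiply}
Let $\tau$ be anisotropic of dimension $\geq2$ over $F_0$, with $1\in D(\tau)$, and let $\phi=\form{1,e}\otimes\tau$ over the rational function field $F=F_0(e)$. Then $\ione(\phi)$, $\dim\phi_1$ and $[C(\phi):F^2]$ are twice the corresponding numbers for $\tau$.
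\end{lemma}

\begin{proof}
Put $k'=F_0^2(e)$, a quadratic extension of $F^2$. Then $D(\phi)=D(\tau)\otimes_{F_0^2}k'$. Its generic element over $F^2$ is $\sum(x_j+ex_j')v_j$, where $(v_j)$ is a basis of $D(\tau)$, and the $x_j+ex_j'$ are algebraically independent over $k'$. So the spaces $U$, $T$, $C$ of $\phi$ are those of the $k'$-space $D(\tau)\otimes k'$, after a separable scalar extension in the case of $U$ and $T$. Their dimensions are measured over a subfield of index $2$, and the claim follows from \eqref{dict}.
\end{proof}

\subsection{Proof of Theorem \ref{optimal}}
Put $d=\min\{s,\ell(m)\}=s-s_0$. Let $m_0<\dots<m_{d-1}$ be the $d$ smallest integers counted by $\ell(m)$, and let $m_d=m$. For $j<d$, we can write $m_{j+1}=m_j+l_jq_j$, where $q_j>m_j$ is a power of $2$. If $j<d-1$, we can take $l_j=1$, and then $q_{j+1}\geq2q_j$.

We construct primitive forms $\phi^{(0)},\dots,\phi^{(d)}$ with
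\[ \ione(\phi^{(j)})=2^j,\qquad\dim\phi^{(j)}_1=2^jm_j, \]
such that the norm field of $\phi^{(j)}$ has degree $\leq2^{j+1}q_j$ for $j<d$. Lemma \ref{start} provides $\phi^{(0)}$. Given $\phi^{(j)}$ with $j<d$, adjoin variables to embed it in an anisotropic quasi-Pfister form of dimension exactly $2^{j+1}q_j$. Then Lemma \ref{double}, with $l=l_j$, produces $\phi^{(j+1)}$. If $j+1<d$, its norm field has degree $2^{j+3}q_j\leq2^{j+2}q_{j+1}$, as required.

Applying Lemma \ref{multiply} to $\phi^{(d)}$ a total of $s_0$ times, we get a form $\psi$ over a purely transcendental extension $\tilde F$ of $F$ with
\[ \ione(\psi)=2^s,\qquad\dim\psi_1=2^sm,\qquad[C(\psi):\tilde F^2]=2^{s_0}. \]
Let $\phi\subset\psi$ have codimension $2^s-i$. It is a neighbour of $\psi$, so $\dim\phi_1=2^sm$, $\ione(\phi)=i$ and $C(\phi)=C(\psi)$. By \S\ref{basic}, either conclusion of Theorem \ref{main} implies that $\pi$ is anisotropic and $D(\pi)\subseteq C(\phi)$. Hence $\dim\pi\leq2^{s_0}$. \qed

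\end{document}
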